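\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{bbm}
\numberwithin{equation}{section}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\X}{{\rm X}}
\newcommand{\rmC}{{\rm C}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\spt}{{\rm spt}}
\renewcommand{\div}{{\rm div}}
\newcommand{\A}{\mathscr A}
\newcommand{\LL}{\mathscr L}
\newcommand{\E}{\mathcal E}
\newcommand{\BVH}{{\rm BV}_{\rm H}}
\newcommand{\BVW}{{\rm BV}_{\rm W}}
\newcommand{\HH}{{\rm H}^{1,1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
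\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Weakly good algebras and density in energy in metric BV spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a unital algebra $\A$ of locally Lipschitz functions on a complete metric measure space is dense in energy in the metric BV space if and only if it is weakly good. This means that truncated distance functions can be approximated in $\A$ with slopes converging weakly, as measures, to a density bounded by one. The result settles a problem of Pasqualetto and Sodini. It requires no separation of points, it extends to infinite measures, and it holds on non-complete spaces if the BV space is defined through globally Lipschitz functions. For separating algebras on complete spaces of finite measure, we also determine when the two BV spaces coincide as sets, and we identify the best constant relating the two total variations. The corresponding characterisations for the Sobolev space $\HH$ answer a second question of the same authors.
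\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General overview}
Following Miranda Jr.\ \cite{Mir}, the total variation of a function on a metric measure space is defined by relaxing the integral of the slope of locally Lipschitz functions. On spaces with additional structure one would like to relax from a smaller algebra, such as that of smooth or cylinder functions, where slopes can be computed. One then has to know which algebras produce the correct total variation.

Pasqualetto and Sodini \cite{PS} gave a sufficient condition and a necessary condition, both formulated in terms of distance functions. They called the corresponding algebras \emph{good} and \emph{weakly good}. In \cite[Section 1.3]{PS} they asked whether the necessary condition is also sufficient, and whether goodness characterises the algebras that recover the Sobolev space $\HH$. The purpose of this paper is to answer both questions, in a sharp quantitative form.

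\subsection{Contents of the paper}
Let $(\X,\sfd)$ be a metric space with a finite Radon measure $\mm$. Let $\LIP_\star(\X)$ be the algebra of bounded locally Lipschitz functions with integrable asymptotic slope $\lip_a$. For a subalgebra $\A$ and $f\in L^1(\mm)$, put
\begin{equation}\label{eq:energy}
\E_\A(f)\coloneqq\inf\bigg\{\liminf_{n\to\infty}\int\lip_a(f_n)\,\d\mm\;\bigg|\;(f_n)_n\subseteq\A,\ f_n\to f\text{ in }L^1(\mm)\bigg\},
\end{equation}
and $\BVH(\X;\A)\coloneqq\{\E_\A<\infty\}$. For $\A=\LIP_\star(\X)$ we write $\E$ and $\BVH(\X)$.

Given $C\geq1$, we call $\A$ \emph{weakly $C$-good} if each truncated distance $\sfd(x,\cdot)\wedge r$ is the $L^1$-limit of functions $f_n\in\A$ such that the measures $\lip_a(f_n)\mm$ converge weakly to $\rho\mm$, for some $\rho\leq C$. We call $\A$ \emph{$C$-good} if one can require that $\lip_a(f_n)\rightharpoonup\rho$ weakly in $L^1(\mm)$. For $C=1$ these are the two conditions of \cite{PS}. Our results are the following.
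\begin{itemize}
\item If $\X$ is complete and $\A\subseteq\LIP_\star(\X)$ is any unital subalgebra, then
\[
\E_\A=\E\quad\Longleftrightarrow\quad\A\text{ is weakly good};
\]
see Theorem \ref{thm:main}. It is even enough that the two energies agree on truncated distance functions. On an arbitrary $\X$, the same holds with the bounded Lipschitz functions in place of $\LIP_\star(\X)$. Theorem \ref{thm:infinite} removes the unit and the finiteness of $\mm$.
\item If $\X$ is complete and $\A$ is unital and separates points, then for every $C\geq1$
\[
\E_\A\leq C\E\quad\Longleftrightarrow\quad\A\text{ is weakly $C$-good}.
\]
Moreover, $\BVH(\X;\A)=\BVH(\X)$ as sets if and only if this holds for some $C$; see Theorem \ref{thm:constant}. In that case each BV function has a total variation \emph{measure} relative to $\A$. For algebras of Lipschitz functions, it is the measure defined through derivations (Corollary \ref{cor:der}).
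\item The same statements about energies and spaces hold for $\HH$, with $C$-good in place of weakly $C$-good; see Theorem \ref{thm:H11}.
\end{itemize}
Example \ref{ex:fat} gives, on the unit interval, a weakly good algebra that is not $C$-good for any $C$. Thus the sufficient condition of \cite{PS} is not necessary. It also gives algebras with $\BVH(\X;\A)=\BVH(\X)$ that are not weakly good. Hence, if the first question of \cite{PS} is read as a question about sets only, the constant $C$ must be allowed. We do not address the existence of total variation measures when $\BVH(\X;\A)\neq\BVH(\X)$.

\subsection{Comparison with the previous literature}
For the spaces ${\rm H}^{1,p}$ with $1<p<\infty$, Savar\'e \cite{Sav} proved the density in energy of compatible algebras. Fornasier, Savar\'e and Sodini \cite{FSS} then found a necessary and sufficient condition in terms of distance functions; see also \cite{DS}. For BV, the best general result known to us is \cite[Theorem 4.10]{PS}: good separating algebras of bounded Lipschitz functions on complete spaces are dense in energy. Its proof goes through derivations and convex duality. The necessity of weak goodness is \cite[Proposition 4.11]{PS}.

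As in \cite[Proposition 4.4]{PS}, we approximate a Lipschitz function by finite envelopes of distance functions. The difficulty is to control the slope of such an envelope. For good algebras, Mazur's lemma turns weak convergence of the slopes into strong convergence, which is stable under maxima. For weakly good algebras the slopes may concentrate, and the weak limit of their maximum can be as large as the sum of their limits. The new ingredient is a locality property for weak limits of slopes (Proposition \ref{prop:loc}). It follows from a Leibniz rule in which the two factors are approximated one after the other. No curves, flows or duality are involved. The converse implication for $C>1$ needs a separate argument, because nothing tells us in advance that the slopes of approximating sequences form a tight family.

The polynomial approximation in Remark \ref{rmk:smooth} is used in the same way in \cite{Sav,PS}. The glueing argument that yields least slopes goes back to \cite{Che,AGS}. On complete spaces, the density in energy of globally Lipschitz functions is known: see \cite{AD,DM,APS} for BV and \cite{EB} for Sobolev spaces. We include a short proof of the part that we need (Corollary \ref{cor:global}), as the cut-off functions involved are used again later. Their construction from a sequence of compact sets is in the spirit of \cite{EB,EBPC}.

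\section{Preliminaries}
\subsection{Metric/measure spaces}
By a \textbf{metric measure space} $(\X,\sfd,\mm)$ we mean a metric space with a non-zero, finite, non-negative Radon measure. Completeness is assumed only where stated. The support $S$ of $\mm$ is separable and has full measure. We write $\|\cdot\|_1$ for the norm of $L^1(\mm)$, and $\sfd_x\coloneqq\sfd(x,\cdot)$.

We denote by $\LIP_b(\X)$ the algebra of bounded Lipschitz functions. The \textbf{asymptotic slope} of a locally Lipschitz function is $\lip_a(f)(x)\coloneqq\inf_{r>0}\Lip(f;B_r(x))$. For $\Phi\in\rmC^1(\R^k)$ it satisfies
\begin{equation}\label{eq:chain}
\lip_a\big(\Phi(f_1,\ldots,f_k)\big)\leq\sum_{i=1}^k|\partial_i\Phi(f_1,\ldots,f_k)|\,\lip_a(f_i).
\end{equation}

Let $\mathcal M_+(\X)$ be the set of finite non-negative Radon measures, with the topology of \textbf{weak convergence} in duality with $\rmC_b(\X)$. This topology is metrisable, and bounded tight sequences have convergent subsequences (Prokhorov's theorem); see \cite[Chapter 8]{Bog}. We use the following form of a classical argument of Le Cam.

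\begin{lemma}\label{lem:tight}
Let $\nu_n,\nu\in\mathcal M_+(\X)$ satisfy $\limsup_n\int\psi\,\d\nu_n\leq\int\psi\,\d\nu$ for every non-negative $\psi\in\LIP_b(\X)$. Then a subsequence of $(\nu_n)_n$ converges weakly to a measure $\nu'\leq\nu$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and a compact set $K\neq\varnothing$ with $\nu(\X\setminus K)<\eps$. For each $\delta>0$, testing with $(\sfd(\cdot,K)/\delta)\wedge1$ gives $\nu_n(\{\sfd(\cdot,K)>\delta\})<\eps$ for large $n$. Hence there are $\delta_n\in(0,\infty]$ with $\delta_n\to0$, and compact sets $K_n\subseteq\{\sfd(\cdot,K)\leq\delta_n\}$, such that $\nu_n(\X\setminus K_n)<\eps$. The set $K\cup\bigcup_nK_n$ is compact, so the bounded sequence $(\nu_n)_n$ is tight. Any limit point $\nu'$ satisfies $\int\psi\,\d\nu'\leq\int\psi\,\d\nu$ for all $\psi$ as above, whence $\nu'\leq\nu$.
\end{proof}

\subsection{Lipschitz algebras and BV spaces}
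An algebra of functions is \textbf{unital} if it contains the constants, and \textbf{separating} if it separates the points of $\X$. We adopt the following convention for the reference algebra:
\begin{equation}\label{eq:L}
\text{either }\LL=\LIP_b(\X),\quad\text{or }\X\text{ is complete and }\LL=\LIP_\star(\X).
\end{equation}
The functional $\E_\A$ in \eqref{eq:energy} is a lower semicontinuous $[0,\infty]$-valued seminorm on $L^1(\mm)$. Hence $\BVH(\X;\A)$ is a Banach space with the norm $\|\cdot\|_1+\E_\A$.

If $\X$ is complete, each $f\in\BVH(\X)$ has a \textbf{total variation measure} $|{\bf D}f|_*\in\mathcal M_+(\X)$, of mass $\E(f)$ and concentrated on $S$. By \cite[Definition 3.2, Remarks 3.3 and 3.4]{PS}, whenever $(f_n)_n\subseteq\LIP_\star(\X)$ converges to $f$ in $L^1(\mm)$ we have
\begin{gather}
|{\bf D}f|_*(U)\leq\liminf_n\int_U\lip_a(f_n)\,\d\mm\quad\text{for every open set }U,\label{eq:TV1}\\
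\lip_a(f_n)\mm\rightharpoonup|{\bf D}f|_*\quad\text{if }\int\lip_a(f_n)\,\d\mm\to\E(f).\label{eq:TV2}
\end{gather}

\begin{definition}[Good and weakly good algebras]
Let $\A$ be a unital subalgebra of $\LIP_\star(\X)$ and $C\geq1$. We say that $\A$ is \textbf{weakly $C$-good} if for all $x\in\X$ and $r>0$ there exist $(f_n)_n\subseteq\A$ and $\rho\in L^\infty(\mm)$ with $0\leq\rho\leq C$ such that
\[
f_n\to\sfd_x\wedge r\ \text{ in }L^1(\mm),\qquad\lip_a(f_n)\mm\rightharpoonup\rho\mm\ \text{ weakly}.
\]
We say that $\A$ is \textbf{$C$-good} if the second condition can be replaced by $\lip_a(f_n)\rightharpoonup\rho$ weakly in $L^1(\mm)$. When $C=1$ we omit it.
\end{definition}

\begin{remark}\label{rmk:smooth}
Let $\A\subseteq\LIP_\star(\X)$ be a unital subalgebra. Let $\tilde\A$ be the algebra of all functions $g=\Phi(f_1,\ldots,f_k)$ with $f_i\in\A$ and $\Phi\in\rmC^1(\R^k)$. Approximating $\Phi$ by polynomials in $\rmC^1$ on a large cube and using \eqref{eq:chain}, we find $g_n\in\A$ with $g_n\to g$ uniformly and $\|\lip_a(g_n-g)\|_1\to0$. Therefore the notions defined by approximation in this paper are the same for $\A$ and $\tilde\A$. In the proofs, except for that of Corollary \ref{cor:der}, we assume that $\A=\tilde\A$. This has three consequences.
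\begin{itemize}
\item[a)] If $\A\ni f_n\to f$ in $L^1(\mm)$ and $a\leq f\leq b$, we can arrange that $a\leq f_n\leq b$ without increasing $\lip_a(f_n)$. It suffices to compose with smooth approximations of the truncation.
\item[b)] If $\A$ is separating and $K_0,K_1$ are disjoint compact sets, some $\psi\in\A$ with $0\leq\psi\leq1$ equals $i$ near $K_i$, for $i=0,1$. This follows from the Stone--Weierstrass theorem on $K_0\cup K_1$.
\item[c)] Let $\mu\in\mathcal M_+(\X)$. Assume that $\A$ is separating, or that $\A$ is dense in $L^1(\mm)$ and $\mu\ll\mm$. Then, for every Borel set $E$, the function $\1_E$ is an $L^1(\mu)$-limit of $[0,1]$-valued elements of $\A$. This follows from b) and inner regularity in the first case, and from a) in the second.
\end{itemize}
\end{remark}

\subsection{Cut-off functions on complete spaces}
\begin{lemma}\label{lem:cutoff}
Let $(\X,\sfd,\mm)$ be a complete metric measure space, $K\subseteq\X$ compact and $\eps>0$. Then there exist Lipschitz functions $\chi_k\colon\X\to[0,1]$ decreasing to a function $\chi$, a function $H\in L^1(\mm)$ and a compact set $Q$ such that:
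\begin{itemize}
\item[\rm i)] $\chi=1$ on $K$, $\lip_a(\chi_k)\leq H$ for every $k$, and $\|H\|_1+\|1-\chi\|_1\leq\eps$.
\item[\rm ii)] Each neighbourhood of $Q$ contains $\spt(\chi_k)$ for large $k$. In particular, $\chi=0$ outside $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose non-empty compact sets $K_j\supseteq K$ with $\sum_{j\geq1}(j+1)\mm(\X\setminus K_j)\leq\eps$. Define
\[
\chi_k\coloneqq\prod_{j=1}^k\Big(\big(2-j\,\sfd(\cdot,K_j)\big)^+\wedge1\Big),\qquad H\coloneqq\sum_{j\geq1}j\1_{\X\setminus K_j},\qquad Q\coloneqq\bigcap_k\spt(\chi_k).
\]
The $j$-th factor is $j$-Lipschitz and equals $1$ near $K_j$, which gives i). The closed sets $\spt(\chi_k)$ decrease and lie within distance $2/k$ of $K_k$. Thus any sequence $y_k\in\spt(\chi_k)$ is totally bounded, and by completeness it has a limit point in $Q$. This proves ii) and the compactness of $Q$.
\end{proof}

\begin{corollary}\label{cor:global}
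Let $(\X,\sfd,\mm)$ be a complete metric measure space and $f\in\LIP_\star(\X)$. Then there exist $f_n\in\LIP_b(\X)$ and $H_n\geq\lip_a(f_n)$ such that $f_n\to f$ and $H_n\to\lip_a(f)$ in $L^1(\mm)$. In particular, $\E_{\LIP_b(\X)}=\E$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cutoff} with $\eps=1/n$. Being bounded and locally Lipschitz, $f$ is Lipschitz on a neighbourhood of the compact set $Q$. Choose $k$ so that this neighbourhood contains $\spt(\chi_k)$. Then $f_n\coloneqq f\chi_k$ is Lipschitz, $\|f_n-f\|_1\leq\sup|f|/n$, and $\lip_a(f_n)\leq H_n\coloneqq\lip_a(f)+H\sup|f|$.
\end{proof}

\section{Upper measures}
In this section, $(\X,\sfd,\mm)$ is a metric measure space and $\A$ is a unital subalgebra of $\LIP_\star(\X)$.

\subsection{Definition and calculus rules}
\begin{definition}[Upper measure]
Let $\Gamma$ be the closure in $L^1(\mm)\times\mathcal M_+(\X)$ of the set
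\[
\big\{(f,\mu)\;\big|\;f\in\A,\ \lip_a(f)\mm\leq\mu\big\}.
\]
If $(f,\mu)\in\Gamma$, we call $\mu$ an \textbf{upper measure} of $f$. If $\mu=G\mm$, we call $G$ an \textbf{upper density} of $f$.
\end{definition}

By Lemma \ref{lem:tight}, $\mu$ is an upper measure of $f$ if and only if there is $(f_n)_n\subseteq\A$ with $f_n\to f$ in $L^1(\mm)$ and $\lip_a(f_n)\mm\rightharpoonup\nu$ for some $\nu\leq\mu$. In particular, $\E_\A(f)\leq\mu(\X)$, and every finite Radon measure larger than $\mu$ is again an upper measure. Also, $\A$ is weakly $C$-good exactly when the constant $C$ is an upper density of every $\sfd_x\wedge r$. We will use the closedness of $\Gamma$ without further mention.

\begin{lemma}\label{lem:calc}
The following properties hold.
\begin{itemize}
\item[\rm i)] If $(f_i,\mu_i)\in\Gamma$ for $i=1,\ldots,k$, and $\Phi\colon\R^k\to\R$ is $L_i$-Lipschitz in the $i$-th variable, then $\sum_iL_i\mu_i$ is an upper measure of $\Phi(f_1,\ldots,f_k)$.
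\item[\rm ii)] If $(v,\mu)\in\Gamma$, $v$ is bounded and $\psi\in\A$, then $|\psi|\mu+|v|\lip_a(\psi)\mm$ is an upper measure of $\psi v$.
\item[\rm iii)] Let $(f,\mu),(f,\nu)\in\Gamma$. Assume that $\A$ is separating, or that $\A$ is dense in $L^1(\mm)$ and $\mu,\nu\ll\mm$. Then $\mu\wedge\nu$ is an upper measure of $f$.
\end{itemize}
\end{lemma}
\begin{proof}
i) For smooth $\Phi$ this follows from \eqref{eq:chain}. In general we mollify $\Phi$.

ii) Take equi-bounded $v_n\in\A$ with $v_n\to v$ in $L^1(\mm)$ and $\lip_a(v_n)\mm\leq\mu_n\rightharpoonup\mu$. Then
\[
\lip_a(\psi v_n)\mm\leq|\psi|\mu_n+|v_n|\lip_a(\psi)\mm\rightharpoonup|\psi|\mu+|v|\lip_a(\psi)\mm,
\]
by the continuity of $\psi$ and dominated convergence.

iii) By i), $\mu$ and $\nu$ are upper measures of all truncations of $f$, so we may assume that $f$ is bounded. Take equi-bounded sequences $f_n,g_n\to f$ in $\A$ associated with $\mu$ and $\nu$, respectively. If $\psi\in\A$ and $0\leq\psi\leq1$, then
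\begin{equation}\label{eq:glue}
\lip_a\big(\psi f_n+(1-\psi)g_n\big)\leq\psi\,\lip_a(f_n)+(1-\psi)\lip_a(g_n)+|f_n-g_n|\lip_a(\psi).
\end{equation}
The last term tends to zero in $L^1(\mm)$, so $\psi\mu+(1-\psi)\nu$ is an upper measure of $f$. Choose a Borel set $E$ with $\mu\wedge\nu=\1_E\mu+\1_{\X\setminus E}\nu$, and let $\psi\to\1_E$ in $L^1(\mu+\nu)$ by Remark \ref{rmk:smooth} c).
\end{proof}

\begin{corollary}\label{cor:least}
If $\A$ is separating and $f$ has an upper measure, then it has a least one, denoted by $\mu_f$. If $\A$ is dense in $L^1(\mm)$ and $f$ has an upper density, then it has a least one, denoted by $G_f$.
\end{corollary}
\begin{proof}
In either class, Lemma \ref{lem:calc} iii) provides a decreasing sequence of upper measures whose masses tend to the infimum. Its limit $\mu$ belongs to the class. For any other $\nu$ in the class, $\mu\wedge\nu$ has the same mass as $\mu$, so $\mu\leq\nu$.
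\end{proof}

By Lemma \ref{lem:calc} i), both $\mu_f$ and $G_f$ are subadditive in $f$, absolutely homogeneous, and unchanged by adding constants to $f$.

\subsection{Locality of upper densities}
The next lemma is the key step. Its two hypotheses on $v$, continuity and absolute continuity of the upper measure, take care of one term each.

\begin{lemma}[Leibniz rule]\label{lem:Leibniz}
Let $v\in\rmC_b(\X)$ have an upper density $G$, and let $\theta\in L^\infty(\mm)$ have an upper measure $\nu$. Then $|\theta|G\mm+|v|\nu$ is an upper measure of $v\theta$.
\end{lemma}
\begin{proof}
Take equi-bounded $\psi_k\in\A$ with $\psi_k\to\theta$ in $L^1(\mm)$ and $\lip_a(\psi_k)\mm\leq\nu_k\rightharpoonup\nu$. For each fixed $k$, Lemma \ref{lem:calc} ii) gives
\[
\big(v\psi_k,\ |\psi_k|G\mm+|v|\nu_k\big)\in\Gamma.
\]
Now let $k\to\infty$. By dominated convergence, $v\psi_k\to v\theta$ and $|\psi_k|G\to|\theta|G$ in $L^1(\mm)$. Since $|v|\in\rmC_b(\X)$, we also have $|v|\nu_k\rightharpoonup|v|\nu$.
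\end{proof}

\begin{proposition}[Locality]\label{prop:loc}
Assume that $\A$ is dense in $L^1(\mm)$. Let $f,g\in\rmC_b(\X)$ have upper densities. Then $G_f=G_g$ holds $\mm$-a.e.\ on $\{f=g\}$. In particular, $G_{f\wedge g}\leq G_f\vee G_g$.
\end{proposition}
\begin{proof}
Put $v\coloneqq f-g$. As $|G_f-G_g|\leq G_v$, we have to show that $G_v=0$ a.e.\ on $\{v=0\}$. For $\eps>0$, the function $\theta_\eps\coloneqq(|v|/\eps)\wedge1$ has the upper density $G_v/\eps$. Hence Lemma \ref{lem:Leibniz} yields
\[
G_{v\theta_\eps}\leq(\theta_\eps+|v|/\eps)\,G_v,
\]
and the right-hand side vanishes on $\{v=0\}$. On the other hand, $t\mapsto t\,((|t|/\eps)\wedge1)$ is $2$-Lipschitz, so $G_{v\theta_\eps}\leq2G_v$. Therefore $2\1_{\{v\neq0\}}G_v$ is an upper density of $v\theta_\eps$ for every $\eps$. Letting $\eps\to0$, we see that it is an upper density of $v$, as required.

Finally, $f\wedge g$ is continuous, has an upper density by Lemma \ref{lem:calc} i), and coincides at each point with $f$ or with $g$. This gives the last assertion.
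\end{proof}

\section{Equivalence results}
\subsection{Density in energy}
\begin{proposition}\label{prop:approx}
Let $(\X,\sfd,\mm)$ be a metric measure space and $\LL$ as in \eqref{eq:L}. Let $\A$ be a unital subalgebra of $\LIP_\star(\X)$. Assume that, for some $r>0$, the constant $C$ is an upper density of $\sfd_x\wedge r$ for all $x$ in a dense subset of $S$. Then $C\,\lip_a(f)$ is an upper density of every $f\in\LL$. In particular, $\A$ is weakly $C$-good and $\E_\A\leq C\E_\LL$.
\end{proposition}
\begin{proof}
Replacing $\sfd$ with $\sfd\wedge r$ changes neither $\LIP_b(\X)$ nor $\lip_a$, so we may assume that $\sfd\leq r$. Fix a sequence $(x_i)_i$ in the given subset that is dense in $S$. If $f\in\LIP_b(\X)$ is $1$-Lipschitz, the functions
\[
h_N\coloneqq\min_{1\leq i\leq N}\big(f(x_i)+\sfd_{x_i}\big)
\]
decrease to $f$ on $S$, and hence converge to $f$ in $L^1(\mm)$. Each $h_N$ has an upper density by Lemma \ref{lem:calc} i), so it lies in the $L^1(\mm)$-closure of $\A$. As $\LIP_b(\X)$ is dense in $L^1(\mm)$, so is $\A$. Proposition \ref{prop:loc} now applies and gives $G_{h_N}\leq C$. Letting $N\to\infty$ and rescaling, we obtain
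\[
G_f\leq C\,\Lip(f)\quad\text{for every }f\in\LIP_b(\X).
\]
Given a ball $B$, McShane's theorem provides $g\in\LIP_b(\X)$ with $g=f$ on $B$ and $\Lip(g)=\Lip(f;B)$. By Proposition \ref{prop:loc}, $G_f=G_g\leq C\,\Lip(f;B)$ a.e.\ on $B$. The countably many balls with centres $x_i$ and rational radii contain a neighbourhood basis at each point of $S$. Hence $G_f\leq C\,\lip_a(f)$.

If $\X$ is complete, Corollary \ref{cor:global} extends this bound to $f\in\LIP_\star(\X)$. Thus $\E_\A(f)\leq C\|\lip_a(f)\|_1$ for all $f\in\LL$, and $\E_\A\leq C\E_\LL$ follows by lower semicontinuity.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be a metric measure space and $\LL$ as in \eqref{eq:L}. Let $\A$ be a unital subalgebra of $\LL$. Then the following are equivalent:
\begin{itemize}
\item[\rm i)] $\A$ is weakly good.
\item[\rm ii)] $\E_\A=\E_\LL$ on $L^1(\mm)$.
\item[\rm iii)] For some $r>0$, we have $\E_\A(\sfd_x\wedge r)=\E_\LL(\sfd_x\wedge r)$ for all $x$ in a dense subset of $S$.
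\end{itemize}
If these conditions hold and $\X$ is complete, then each $f\in\BVH(\X)$ is the $L^1(\mm)$-limit of a sequence $(f_n)_n\subseteq\A$ with $\lip_a(f_n)\mm\rightharpoonup|{\bf D}f|_*$.
\end{theorem}
\begin{proof}
Since $\E_\LL\leq\E_\A$, Proposition \ref{prop:approx} shows that i) implies ii). Clearly ii) implies iii).

Assume iii), and let $g\coloneqq\sfd_x\wedge r$ be one of the functions appearing there. Take $f_n\in\A$ with $f_n\to g$ in $L^1(\mm)$ and $\|\lip_a(f_n)\|_1\to\E_\LL(g)$. If $\psi\in\LIP_b(\X)$ and $0\leq\psi\leq1$, the functions $\psi g+(1-\psi)f_n\in\LL$ converge to $g$. Estimating their slopes as in \eqref{eq:glue}, we get
\[
\E_\LL(g)\leq\int\psi\,\lip_a(g)\,\d\mm+\E_\LL(g)-\limsup_n\int\psi\,\lip_a(f_n)\,\d\mm.
\]
By Lemma \ref{lem:tight}, a subsequence of $\lip_a(f_n)\mm$ converges weakly to a measure below $\lip_a(g)\mm\leq\mm$. Thus $1$ is an upper density of $g$, and Proposition \ref{prop:approx} gives i).

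The last assertion follows from ii), Corollary \ref{cor:global} and \eqref{eq:TV2}.
\end{proof}

On non-complete spaces one cannot take $\LL=\LIP_\star(\X)$. Indeed, $\LIP_b(\X)$ is always good, while $\E_{\LIP_b(\X)}\neq\E$ in \cite[Example 3.6]{PS}.

\subsection{Equality of the spaces and the best constant}
\begin{proposition}\label{prop:converse}
Let $(\X,\sfd,\mm)$ be a complete metric measure space. Let $\A$ be a unital separating subalgebra of $\LIP_\star(\X)$. Assume that, for some $C\geq1$ and $C'\geq0$,
\begin{equation}\label{eq:star}
\E_\A(f)\leq C\E(f)+C'\|f\|_1\quad\text{for every }f\in\BVH(\X).
\end{equation}
Then every bounded $f\in\BVH(\X)$ has an upper measure and satisfies $\mu_f(\X)=\E_\A(f)$. Moreover, $\A$ is weakly $C$-good.
\end{proposition}
\begin{proof}
\textsc{Step 1.} \emph{Let $f\in\BVH(\X)$ be bounded, $K$ compact and $\eps>0$. Then there is a Borel function $\chi\colon\X\to[0,1]$, equal to $1$ on $K$ and to $0$ outside a compact set, such that}
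\[
\|f(1-\chi)\|_1+\E_\A(f(1-\chi))\leq\eps.
\]
Let $|f|\leq M$ and $\delta>0$. Enlarging $K$, we may assume that $|{\bf D}f|_*(\X\setminus K)\leq\delta$. Apply Lemma \ref{lem:cutoff} to $K$ and $\delta$. Take $f_n\to f$ as in \eqref{eq:TV2} with $|f_n|\leq M$. Since $\lip_a(f_n(1-\chi_k))\leq(1-\chi_k)\lip_a(f_n)+MH$, we get
\[
\E(f(1-\chi_k))\leq\int(1-\chi_k)\,\d|{\bf D}f|_*+M\delta\leq(1+M)\delta.
\]
By lower semicontinuity, the same bound holds for $f(1-\chi)$. Also $\|f(1-\chi)\|_1\leq M\delta$. For small $\delta$, the claim follows from \eqref{eq:star}.

\smallskip
\textsc{Step 2.} \emph{If $g\in\BVH(\X;\A)$ is bounded and vanishes outside a compact set $Q_0$, then $g$ has an upper measure and $\mu_g(\X)=\E_\A(g)$.}

We may assume that $|g|\leq1$. Fix $\eps>0$ and put $g_0\coloneqq g$. For $j\geq1$, Step 1 with $f=1$ gives $g_j\colon\X\to[0,1]$, equal to $1$ on $Q_0$ and to $0$ outside a compact set $Q_j$, with $\E_\A(g_j)\leq2^{-j}\eps$. Given $N\geq1$, choose $\psi_0,\ldots,\psi_N\in\A$, in this order, such that $|\psi_j|\leq1$ and
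\begin{gather*}
\|\psi_j-g_j\|_1\leq N^{-2},\qquad\|\lip_a(\psi_j)\|_1\leq\E_\A(g_j)+2^{-j}\eps,\\
\int_{\X\setminus Q_j}|\psi_j|\,\lip_a(\psi_{j-1})\,\d\mm\leq N^{-2}\quad\text{if }j\geq1.
\end{gather*}
The last condition can be met by dominated convergence, because $\psi_{j-1}$ is already fixed and $g_j=0$ outside $Q_j$.

Put $p_N\coloneqq\psi_0\cdots\psi_N\in\A$. As $g_0\cdots g_N=g$, we have $p_N\to g$ in $L^1(\mm)$. Moreover,
\[
\lip_a(p_N)\leq\sum_{j=1}^N|\psi_j|\,\lip_a(\psi_{j-1})+\lip_a(\psi_N).
\]
It follows that $\|\lip_a(p_N)\|_1\leq\E_\A(g)+3\eps$ and, for $1\leq J\leq N$, that
\[
\int_{\X\setminus(Q_1\cup\cdots\cup Q_J)}\lip_a(p_N)\,\d\mm\leq\frac1N+4\eps2^{-J}.
\]
Hence the sequence of Radon measures $\lip_a(p_N)\mm$ is tight. Any limit point is an upper measure of $g$ of mass at most $\E_\A(g)+3\eps$. Since $\eps$ is arbitrary and $\E_\A(g)\leq\mu_g(\X)$, the claim follows.

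\smallskip
\textsc{Step 3.} \emph{Every bounded $f\in\BVH(\X)$ has an upper measure, and $\mu_f(\X)=\E_\A(f)$.}

For $j\geq1$, let $\chi^j$ be given by Step 1 with $2^{-j}\eps$ in place of $\eps$, and put $\chi^0\coloneqq0$. The functions $u_j\coloneqq f(\chi^j-\chi^{j-1})$ satisfy $\sum_ju_j=f$ in $L^1(\mm)$. We have $\E_\A(u_1)\leq\E_\A(f)+\eps/2$, and $\E_\A(u_j)\leq3\eps2^{-j}$ for $j\geq2$. Step 2 applies to each $u_j$. Thus $\sum_j\mu_{u_j}$ is an upper measure of $f$ of mass at most $\E_\A(f)+2\eps$.

\smallskip
\textsc{Step 4.} \emph{If $f\in\LIP_b(\X)$ vanishes on an open set $V$, then $\mu_f(V)=0$.}

Fix a compact set $K\subseteq V$ and $\eps>0$. Let $\chi$ be as in Step 1, vanishing outside a compact set $Q$. Then $f\chi$ vanishes outside $Q\setminus V$. Take $\psi\in\A$ equal to $1$ on $Q\setminus V$ and to $0$ near $K$. Since $f\chi=\psi f\chi$, Lemma \ref{lem:calc} ii) gives $\mu_{f\chi}(K)=0$. By Step 3,
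\[
\mu_f(K)\leq\mu_{f(1-\chi)}(\X)=\E_\A(f(1-\chi))\leq\eps.
\]
The claim follows by inner regularity.

\smallskip
\textsc{Step 5.} \emph{If $f\in\LIP_b(\X)$ is $1$-Lipschitz, then $\mu_f\leq C\mm$.}

Let $K$ be compact, and let $\eta\colon\X\to[0,1]$ be Lipschitz and equal to $1$ on an open set $V\supseteq K$. Given $\delta>0$, choose $a\in\R$ with $\mu_f(\{f\in a+\delta\mathbb Z\})=0$, and define
\[
g\coloneqq\eta\,{\rm dist}(f-a,2\delta\mathbb Z).
\]
Then $0\leq g\leq\delta$ and $\lip_a(g)\leq\eta+\delta\,\Lip(\eta)$. On each of the disjoint open sets $V\cap\{j\delta<f-a<(j+1)\delta\}$, with $j\in\mathbb Z$, either $g-f$ or $g+f$ is constant. By Step 4 and subadditivity, $\mu_f=\mu_g$ on these sets. Therefore Step 3 and \eqref{eq:star} give
\[
\mu_f(K)\leq\mu_g(\X)=\E_\A(g)\leq C\int\eta\,\d\mm+\delta\big(C\,\Lip(\eta)+C'\big)\mm(\X).
\]
Letting $\delta\to0$ and then $\eta\searrow\1_K$, we get $\mu_f(K)\leq C\mm(K)$. This proves the claim. Taking $f=\sfd_x\wedge r$, we conclude that $\A$ is weakly $C$-good.
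\end{proof}

\begin{theorem}\label{thm:constant}
Let $(\X,\sfd,\mm)$ be a complete metric measure space. Let $\A$ be a unital separating subalgebra of $\LIP_\star(\X)$. For every $C\geq1$, the following are equivalent:
\begin{itemize}
\item[\rm i)] $\A$ is weakly $C$-good.
\item[\rm ii)] $\E_\A\leq C\E$.
\item[\rm iii)] Inequality \eqref{eq:star} holds for some $C'\geq0$.
\end{itemize}
Moreover, $\BVH(\X;\A)=\BVH(\X)$ if and only if these conditions hold for some $C$. In that case, every $f\in\BVH(\X)$ has a least upper measure $\mu_f$, and
\begin{equation}\label{eq:measure}
\mu_f(\X)=\E_\A(f),\qquad|{\bf D}f|_*\leq\mu_f\leq C|{\bf D}f|_*.
\end{equation}
\end{theorem}
\begin{proof}
The equivalence follows from Propositions \ref{prop:approx} and \ref{prop:converse}. Since $\E\leq\E_\A$, condition ii) implies that the two spaces coincide. Conversely, if they coincide, the open mapping theorem shows that their norms are equivalent. This gives iii) for some $C$.

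Let $f\in\BVH(\X)$, and take $f_n\to f$ as in \eqref{eq:TV2}. By Proposition \ref{prop:approx}, $(f_n,C\,\lip_a(f_n)\mm)\in\Gamma$. Hence $C|{\bf D}f|_*$ is an upper measure of $f$. By minimality, there are $g_n\in\A$ with $g_n\to f$ in $L^1(\mm)$ and $\lip_a(g_n)\mm\rightharpoonup\mu_f$. Then \eqref{eq:TV1} gives $|{\bf D}f|_*(U)\leq\mu_f(\overline U)$ for all open sets $U$. Letting $U$ shrink to a compact set, we obtain $|{\bf D}f|_*\leq\mu_f$.

Finally, the truncations $f^k\coloneqq(f\wedge k)\vee(-k)$ satisfy $\mu_{f^k}\leq\mu_f$. By Proposition \ref{prop:converse}, they also satisfy $\mu_{f^k}(\X)=\E_\A(f^k)\leq\E_\A(f)$. By Lemma \ref{lem:tight}, $(\mu_{f^k})_k$ has a limit point, which is an upper measure of $f$ of mass at most $\E_\A(f)$. Thus $\mu_f(\X)=\E_\A(f)$.
\end{proof}

We now turn to the BV space defined by derivations in \cite{PS}, after \cite{DM}. Let $\A\subseteq\LIP_b(\X)$ be a unital separating subalgebra. Consider the linear maps $b\colon\A\to L^1(\mm)$ that satisfy the Leibniz rule, a bound $|b(h)|\leq c\,\lip_a(h)$, and $\int b(h)\,\d\mm=-\int h\,\div(b)\,\d\mm$ for some $\div(b)\in L^\infty(\mm)$. Write $\|b\|$ for the least constant $c$.

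A function $f\in L^1(\mm)$ belongs to $\BVW(\X;\A)$ if there is a bounded linear map $b\mapsto{\bf L}_f(b)$, with values in the signed Radon measures concentrated on $S$, such that
\[
{\bf L}_f(b)(\X)=-\int f\,\div(b)\,\d\mm,\qquad{\bf L}_f(hb)=h\,{\bf L}_f(b)\quad\text{for every }h\in\A.
\]
The measure $|{\bf D}f|_\A$ is the supremum of the measures $|{\bf L}_f(b)|$ over $\|b\|\leq1$. It is proved in \cite[Theorem 4.8]{PS} that
\begin{equation}\label{eq:WH}
\BVW(\X;\A)\subseteq\BVH(\X;\A),\qquad\E_\A(f)\leq|{\bf D}f|_\A(\X)\quad\text{for every }f\in\BVW(\X;\A).
\end{equation}

\begin{corollary}\label{cor:der}
Let $(\X,\sfd,\mm)$ be a complete metric measure space. Let $\A\subseteq\LIP_b(\X)$ be a unital separating subalgebra that is weakly $C$-good for some $C$. Then
\[
\BVW(\X;\A)=\BVH(\X;\A)=\BVH(\X),
\]
and $|{\bf D}f|_\A=\mu_f$ for every $f$ in this space. If $\A$ is weakly good, then $|{\bf D}f|_\A=|{\bf D}f|_*$.
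\end{corollary}
\begin{proof}
Let $f\in\BVH(\X)$, and take $f_n\in\A$ with $f_n\to f$ in $L^1(\mm)$ and $\lip_a(f_n)\mm\rightharpoonup\mu_f$. Fix $b$ as above. Lemma \ref{lem:tight} applies to the positive and negative parts of $b(f_n)\mm$. So every subsequence of $b(f_n)\mm$ has a weak limit point $L$, and $|L|\leq\|b\|\mu_f$. For $h\in\A$ we have $b(h)\in L^\infty(\mm)$, whence
\[
\int h\,\d L=\lim_n\int h\,b(f_n)\,\d\mm=-\int f\big(h\,\div(b)+b(h)\big)\,\d\mm.
\]
By the Stone--Weierstrass theorem, this determines $L$. Thus $b(f_n)\mm$ converges weakly to a measure ${\bf L}_f(b)$, and ${\bf L}_f$ has all the required properties. Hence $f\in\BVW(\X;\A)$ and $|{\bf D}f|_\A\leq\mu_f$. The conclusion follows from \eqref{eq:measure} and \eqref{eq:WH}.
\end{proof}

\subsection{The space \texorpdfstring{$\HH$}{H11}}
Let $\A$ be a unital separating subalgebra of $\LIP_\star(\X)$. A function $G\in L^1(\mm)$ is a \textbf{relaxed $\A$-slope} of $f$ if there are $f_n\in\A$ with $f_n\to f$ in $L^1(\mm)$ and $\lip_a(f_n)\rightharpoonup G'$ weakly in $L^1(\mm)$, for some $G'\leq G$. The functions having a relaxed $\A$-slope form the space $\HH(\X;\A)$. Each of them has a least relaxed $\A$-slope $|{\rm D}f|_{*,\A}$, and $\|f\|_1+\||{\rm D}f|_{*,\A}\|_1$ is a complete norm; see \cite[Section 3.2]{PS}.

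\begin{theorem}\label{thm:H11}
Let $(\X,\sfd,\mm)$ be a metric measure space and $\LL$ as in \eqref{eq:L}. Let $\A$ be a unital separating subalgebra of $\LL$. For every $C\geq1$, the following are equivalent:
\begin{itemize}
\item[\rm i)] $\A$ is $C$-good.
\item[\rm ii)] $\HH(\X;\A)=\HH(\X;\LL)$, and $|{\rm D}f|_{*,\A}\leq C|{\rm D}f|_{*,\LL}$ for every $f$ in this space.
\item[\rm iii)] $\HH(\X;\A)=\HH(\X;\LL)$, and for some $C'\geq0$ every $f$ in this space satisfies
\[
\||{\rm D}f|_{*,\A}\|_1\leq C\||{\rm D}f|_{*,\LL}\|_1+C'\|f\|_1.
\]
\end{itemize}
The two spaces coincide as sets if and only if $\A$ is $C$-good for some $C$. They coincide with the same least relaxed slopes if and only if $\A$ is good.
\end{theorem}
\begin{proof}
Let $\Gamma_\A^1$ be the set of pairs $(f,G)$ such that $G$ is a relaxed $\A$-slope of $f$. By Mazur's lemma and the Dunford--Pettis theorem, it is the closure in $L^1(\mm)\times L^1(\mm)$ of the convex set $\{(f,G):f\in\A,\ \lip_a(f)\leq G\}$. Lemma \ref{lem:calc} i) holds for $\Gamma^1_\A$ with the same proof.

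We recall why locality holds here. If $(f,G)\in\Gamma_\A^1$, $\phi\in\rmC^1(\R)$ and $0\leq\phi'\leq1$, then $(\phi(f),\phi'(f)G)\in\Gamma^1_\A$ by \eqref{eq:chain} and dominated convergence. Take $\phi(0)=\phi'(0)=0$ and $\phi'=1$ outside $[-1/k,1/k]$, and let $k\to\infty$. This shows that $|{\rm D}f|_{*,\A}=0$ a.e.\ on $\{f=0\}$. Hence the conclusions of Proposition \ref{prop:loc} hold for least relaxed slopes.

Assume i). The proof of Proposition \ref{prop:approx}, with $|{\rm D}f|_{*,\A}$ in place of $G_f$, now shows that $(f,C\,\lip_a(f))\in\Gamma^1_\A$ for every $f\in\LL$. Taking closures, $(f,CG)\in\Gamma^1_\A$ whenever $(f,G)\in\Gamma^1_\LL$. As $\Gamma^1_\A\subseteq\Gamma^1_\LL$, this gives ii). Clearly ii) implies iii).

Assume iii). Repeat Step 5 of the proof of Proposition \ref{prop:converse} with the measure $|{\rm D}f|_{*,\A}\mm$ in place of $\mu_f$. That argument uses only locality and the bound on the mass, which is now provided by iii). It gives $|{\rm D}f|_{*,\A}\leq C$ for every bounded $1$-Lipschitz $f$, and thus i).

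The last two assertions follow from the open mapping theorem and from $|{\rm D}f|_{*,\LL}\leq|{\rm D}f|_{*,\A}$.
\end{proof}

\subsection{Infinite measures and non-unital algebras}
In this subsection only, $\mm$ is a non-zero Borel measure whose restriction to each ball is a finite Radon measure. Let $\LL_0$ be the algebra of bounded Lipschitz functions $f$ with $f,\lip_a(f)\in L^1(\mm)$. If $\X$ is complete, one may instead take the bounded locally Lipschitz functions with these properties. Energies are defined by \eqref{eq:energy}.

\begin{theorem}\label{thm:infinite}
Let $\A$ be any subalgebra of $\LL_0$. Then $\E_\A=\E_{\LL_0}$ if and only if, for all $x\in\X$ and $r>0$, there exist $(f_n)_n\subseteq\A$ and $\rho\in L^1(\mm)$ with $0\leq\rho\leq1$ such that
\[
f_n\to(r-\sfd_x)^+\ \text{ in }L^1(\mm),\qquad\lip_a(f_n)\mm\rightharpoonup\rho\mm\ \text{ weakly}.
\]
\end{theorem}
\begin{proof}
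Necessity follows from the argument for iii) $\Rightarrow$ i) in Theorem \ref{thm:main}, applied to $g=(r-\sfd_x)^+$. Note that $\lip_a(g)\mm$ is a finite measure.

For sufficiency, we may assume as in Remark \ref{rmk:smooth} that $\A$ is stable under $\rmC^1$ functions vanishing at the origin; one uses polynomials without constant term. Fix $x\in\X$. Choose a continuous non-increasing $\omega\colon[0,\infty)\to(0,1]$ such that, with $w\coloneqq\omega\circ\sfd_x$, the measure $\mm'\coloneqq w\mm$ is finite. Since $\sfd_y\wedge r=r-(r-\sfd_y)^+$, the unital algebra $\A+\R$ is weakly good on $(\X,\sfd,\mm')$.

Let $f\in\LL_0$. Proposition \ref{prop:approx} gives equi-bounded $g_k\in\A+\R$ such that $g_k\to f$ a.e.\ and $\lip_a(g_k)\mm'\leq\nu_k\rightharpoonup\lip_a(f)\mm'$. Put $\eta\coloneqq(1-\sfd_x/R)^+$ for $R>0$. By assumption and truncation, there are equi-bounded $\eta_n\in\A$ and $\rho\in L^1(\mm)$, with $0\leq\rho\leq1/R$, such that $\eta_n\to\eta$ in $L^1(\mm)$ and $\lip_a(\eta_n)\mm\leq\sigma_n\rightharpoonup\rho\mm$. The products $\eta_ng_k$ belong to $\A$. Letting $n\to\infty$ with $k$ fixed, we obtain
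\[
\E_\A(\eta g_k)\leq\int\eta\,\lip_a(g_k)\,\d\mm+\int|g_k|\rho\,\d\mm.
\]
As $\eta/w\in\rmC_b(\X)$, letting $k\to\infty$ yields $\E_\A(\eta f)\leq\|\lip_a(f)\|_1+\|f\|_1/R$. Finally, letting $R\to\infty$ gives $\E_\A(f)\leq\|\lip_a(f)\|_1$. Hence $\E_\A=\E_{\LL_0}$ by lower semicontinuity.
\end{proof}

\subsection{Examples}
We write $|E|$ for the Lebesgue measure of $E$, and $V(f)$ for the essential variation of $f$ on $(0,1)$.

\begin{example}\label{ex:fat}
Let $\X=[0,1]$. Fix a Borel set $A$ such that both $A$ and its complement have positive measure in every subinterval. Given $\lambda\geq1$, let $\mm$ have density $1$ on $A$ and $\lambda$ on $\X\setminus A$. Define
\[
\A\coloneqq\{f\in\LIP_b(\X)\;|\;f'=0\text{ a.e.\ on }A\}.
\]
This unital algebra is separating, since it contains the strictly increasing function $t\mapsto|[0,t]\setminus A|$. We claim that
\[
\E=V,\qquad\E_\A=\lambda V.
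\]
The lower bounds follow from $\lip_a(f)\geq|f'|$ and the lower semicontinuity of $V$. For the upper bounds, by subadditivity and lower semicontinuity it suffices to consider $\1_{[t,1]}$ for $t$ in a dense set. Let $I_n$ be closed intervals centred at $t$ and shrinking to $t$. If $t$ is a density point of $A$, the primitives of $\1_{I_n}/|I_n|$ have energy at most $\mm(I_n)/|I_n|\to1$. If $t$ is a density point of $\X\setminus A$, the primitives of $\1_{I_n\setminus A}/|I_n\setminus A|$ belong to $\A$ and have energy at most $\mm(I_n)/|I_n\setminus A|\to\lambda$. This proves the claim.

Thus $\BVH(\X;\A)=\BVH(\X)$, and by Theorem \ref{thm:constant} the algebra $\A$ is weakly $C$-good exactly for $C\geq\lambda$. However, it is not $C$-good for any $C$. Indeed, suppose that $f_n\in\A$ converges to $\sfd_0$ with equi-integrable slopes. Then $f_n'\rightharpoonup1$ weakly in $L^1$, which is impossible because $f_n'=0$ on $A$.

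For $\lambda=1$ we obtain an algebra that is dense in energy in BV but does not recover $\HH$. For $\lambda>1$, the two BV spaces coincide although $\A$ is not weakly good.
\end{example}

\begin{example}
Neither separation nor completeness can be dropped from Theorem \ref{thm:constant}. Let $\X=[0,1]$ with the Lebesgue measure, and let $\A\coloneqq\{f\in\LIP_b(\X):f(0)=f(1)\}$. Correcting a Lipschitz function $f$ near $1$ costs at most $|f(1)-f(0)|\leq V(f)$. Hence $\E_\A\leq2V=2\E$.

Suppose that $f_n\in\A$, $f_n\to\sfd_0$ in $L^1(\mm)$ and $\lip_a(f_n)\mm\rightharpoonup\rho\mm$. Then a subsequence of $f_n'\mm$ converges weakly on $[0,1]$ to an absolutely continuous measure. This measure agrees with $\mm$ on $(0,1)$, hence everywhere, which contradicts $\int f_n'\,\d\mm=0$. So $\A$ is not weakly $C$-good for any $C$. After removing the point $1$ from $\X$, the algebra becomes separating, the space becomes non-complete, and the same conclusions hold.
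\end{example}

\end{document}
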